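\documentclass[10pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{probl}{Problem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\res}{\!\restriction}

\title[A compactness proof for the infinite dimensional MP]{\bf A compactness proof of the projective limit criterion for the infinite dimensional moment problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the question of when a linear functional on a unital commutative real algebra $A$ is given by a measure on the character space of $A$. Infusino, Kuhlmann, Kuna and Michalski answered it in terms of representing measures for the finitely generated subalgebras of $A$, both for measures on the cylinder $\sigma$-algebra and for Radon measures, with prescribed support. We give a short proof of their theorem in full generality. Extending characters by zero, we place all the given measures in the compact cube $[-\infty,\infty]^A$ and take a single limit there. The measures do not have to be made consistent first, and no extension theorem for projective systems is used.
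\end{abstract}

\maketitle

\section*{Introduction}

\noindent
This note is concerned with the moment problem in the following form.

\begin{probl}\label{MP}\ \\
Consider a unital commutative real algebra $A$, the set $X(A)$ of its characters (unital homomorphisms $A\to\RR$), a $\sigma$-algebra $\Sigma$ on $X(A)$ and a set $K\in\Sigma$. Which linear functionals $L:A\to\RR$ with $L(1)=1$ can be written as
$$L(a)=\int_{X(A)}\alpha(a)\dd\nu(\alpha),\qquad a\in A,$$
for a non-negative measure $\nu$ on $\Sigma$ with $\nu(X(A)\setminus K)=0$?
\end{probl}

Such a $\nu$ is said to be \emph{supported in $K$} and is called a \emph{$K$-representing measure} for $L$. It is a probability measure because $L(1)=1$. We give $X(A)$ the topology of pointwise convergence and take for $\Sigma$ either the Borel $\sigma$-algebra or the cylinder $\sigma$-algebra, whose definition is recalled in Section~\ref{sec:char}.

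For finitely generated $A$, Problem~\ref{MP} is the classical moment problem in $\RR^d$. Polynomials in infinitely many variables were treated in \cite{AJK15} and \cite{GKM16}, and arbitrary algebras in \cite{Sch18}, where the representing objects are cylinder measures. The main theorem of Infusino, Kuhlmann, Kuna and Michalski \cite[Theorem~3.10]{IKKM22}, which is Theorem~\ref{main} below, reduces the general problem to the classical one. It starts from representing measures $\mu_S$ for the restrictions of $L$ to the finitely generated subalgebras $S$ of $A$. A thickness condition then characterizes solvability on the cylinder $\sigma$-algebra, and Prokhorov's condition characterizes solvability by a Radon measure. The theorem yields infinite dimensional versions of the Riesz--Haviland and Nussbaum theorems \cite[Sections~3.2 and~3.3]{IKKM22}, and it underlies the results for nuclear spaces in \cite{IKKM23}.

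The proof in \cite{IKKM22}, which is the only one we know of, has several stages. First, the set of representing measures for each $S$ is shown to be compact \cite[Proposition~3.2]{IKKM22}. Next, a consistent family is selected from the projective limit of these compact sets \cite[Lemma~3.3]{IKKM22}. The Radon measure then comes from Prokhorov's extension theorem \cite{Pro56}, which is derived in \cite[Section~1.4]{IKKM22} from a theorem of Choksi. The cylinder case requires a further extension argument for countable systems and a two-stage projective limit \cite[Section~1.3]{IKKM22}.

Our strategy is to replace all these stages by one limit. We extend each character of $S$ by zero to a function on $A$. This moves all the $\mu_S$, consistent or not, to the compact space $[-\infty,\infty]^A$, where they have a limit $\eta$ along an ultrafilter. The measure $\eta$ has the right moments, and every real-valued point of its support is a character (Lemma~\ref{limit}). Prokhorov's condition makes $\eta$ almost live on a box $\prod_a[-r(a),r(a)]$, since setting coordinates to zero does not lead out of a box. Hence $\eta$ is itself the required Radon measure. The measures on countably generated subalgebras which appear in the thickness condition are simply marginals of $\eta$ (Lemma~\ref{marginals}). The main tools are Tychonoff's theorem and the Riesz representation theorem.

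Several ingredients have a history. Constructing measures on a product of compact spaces through the Riesz theorem goes back to Kakutani \cite{Kak43} and Nelson \cite{Nel59}. In moment theory the closest precedent is due to Ghasemi, Kuhlmann and Marshall \cite[Section~3]{GKM16}. From a positive functional on a localized polynomial algebra they obtain a Radon measure on a product of circles, show that each coordinate is almost surely finite, and return to a product of lines. Taking a weak limit of partial solutions, with higher moments controlling the tails, is the method of Stochel \cite{Sto01}, and it also occurs in \cite[Proposition~3.2]{IKKM22}. The few lines in which we glue a thick system together are the standard argument, see \cite{Yam85} and \cite[Theorem~1.22]{IKKM22}. What we add is the extension by zero, which allows one limit to produce consistency, $\sigma$-additivity and regularity together.

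The note is organized as follows. Section~\ref{sec:prelim} fixes the terminology. In Section~\ref{sec:cube} we construct and study $\eta$. In Section~\ref{sec:MP} we deduce the main theorem and record some by-products of the proof.

\section{Preliminaries}\label{sec:prelim}

Algebras are real, commutative and unital, subalgebras contain $1$, and $\langle G\rangle$ is the subalgebra generated by $G$.

\subsection{Measures}\

A finite Borel measure on a Hausdorff space is \emph{Radon} if it is inner regular with respect to compact sets. For such a measure the union of all open null sets is null, because each of its compact subsets is covered by finitely many of them. The complement of this union, the \emph{support}, is thus the smallest closed set of full measure. We write $f_\#\mu$ for the pushforward of $\mu$ under $f$, and we use two textbook facts.
\begin{itemize}
\item Every positive linear functional on the continuous real functions on a compact Hausdorff space is integration against a finite Radon measure (Riesz, see \cite[Theorem~2.14]{Rud87}).
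\item Every finite Borel measure on a Polish space is Radon (see \cite[Theorems~1.1 and~1.3]{Bil99}).
\end{itemize}

\subsection{Character spaces}\label{sec:char}\

Let $I$ be the set of finitely generated subalgebras of $A$, and $\Lambda\supseteq I$ the set of countably generated ones. Both are directed by inclusion. For subalgebras $S\subseteq T$ let $\pi_{S,T}:X(T)\to X(S)$ be the restriction map, let $\pi_S:=\pi_{S,A}$, and let $\B_{X(S)}$ be the Borel $\sigma$-algebra of $X(S)$. The \emph{cylinder $\sigma$-algebra} $\Sigma_I$ is the $\sigma$-algebra on $X(A)$ generated by the maps $\pi_S$, $S\in I$.

\begin{lem}\label{basic}\
\begin{enumerate}[(i)]
\item For $T\in\Lambda$, every Borel probability measure on $X(T)$ is Radon and is determined by its pushforwards under the maps $\pi_{S,T}$ with $S\in I$, $S\subseteq T$.
\item $\Sigma_I=\{\pi_T^{-1}(E):T\in\Lambda,\ E\in\B_{X(T)}\}$, and any countably many of these sets can be written with the same $T$.
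\end{enumerate}
\end{lem}

\begin{proof}
If $T=\langle g_1,g_2,\ldots\rangle$, then $\alpha\mapsto(\alpha(g_n))_n$ is a homeomorphism of $X(T)$ onto the closed subset of $\RR^\NN$ defined by the polynomial relations among the $g_n$. So $X(T)$ is Polish and $\B_{X(T)}$ is generated by the functions $\alpha\mapsto\alpha(g_n)$. Hence the sets $\pi_{S,T}^{-1}(E)$, with $S\in I$, $S\subseteq T$ and $E\in\B_{X(S)}$, form an algebra generating $\B_{X(T)}$. This gives (i) and shows that $\pi_T$ is $\Sigma_I$-measurable. Countably many members of $\Lambda$ always lie in a single one. This gives the last claim of (ii) and shows that the sets $\pi_T^{-1}(E)$ form a $\sigma$-algebra, which must then be $\Sigma_I$.
\end{proof}

\begin{dfn}
Let $J$ be $I$ or $\Lambda$. A family $\{\mu_S:S\in J\}$ of Borel probability measures on the spaces $X(S)$
\begin{enumerate}[(a)]
\item is \emph{exact} if ${\pi_{S,T}}_\#\mu_T=\mu_S$ whenever $S\subseteq T$ in $J$;
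\item is \emph{thick} if $\mu_S(E)=0$ for all $S\in J$ and $E\in\B_{X(S)}$ with $\pi_S^{-1}(E)=\emptyset$;
\item fulfills \emph{Prokhorov's condition} if for each $\varepsilon>0$ there is a compact set $C_\varepsilon\subseteq X(A)$ with $\mu_S(\pi_S(C_\varepsilon))\geq1-\varepsilon$ for all $S\in J$.
\end{enumerate}
\end{dfn}

From now on we fix a linear functional $L:A\to\RR$ with $L(1)=1$ and closed sets $K^{(S)}\subseteq X(S)$, $S\in I$, and we define $K$, subject to
\begin{equation}\label{supports}
\pi_{S,R}(K^{(R)})\subseteq K^{(S)}\ \text{ for all }S\subseteq R\text{ in }I,
\qquad K:=\bigcap_{S\in I}\pi_S^{-1}(K^{(S)}).
\end{equation}

\section{The limit measure on the cube}\label{sec:cube}

Throughout this section $\mu_S$ is a $K^{(S)}$-representing Radon measure for $L\res_S$, for each $S\in I$. No relation between different $\mu_S$ is assumed.

\subsection{The construction}\

Let $\Omega:=[-\infty,\infty]^A$ be the space of all functions $x:A\to[-\infty,\infty]$ with the product topology. It is a compact Hausdorff space and contains $X(A)$ as a topological subspace. For $S\in I$ define a continuous map $e_S:X(S)\to\Omega$ by
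$$e_S(\alpha)(a):=\alpha(a)\ \text{ if }a\in S,\qquad e_S(\alpha)(a):=0\ \text{ if }a\notin S.$$

We say that a statement holds \emph{for large $S$} if it holds on a set of the form $\{S\in I:S\supseteq S_0\}$ with $S_0\in I$. As $I$ is directed, some ultrafilter $\U$ on $I$ contains all these sets. Limits along $\U$ exist for all bounded families of real numbers, are linear, and preserve non-strict inequalities which hold for large $S$. So the Riesz theorem provides a Radon probability measure $\eta$ on $\Omega$ with
\begin{equation}\label{eta}
\int_\Omega f\dd\eta=\lim_{S\to\U}\int_{X(S)}f\circ e_S\dd\mu_S\qquad\text{for all continuous }f:\Omega\to\RR.
\end{equation}
Let $Z$ be the support of $\eta$.

\begin{lem}\label{limit}\
\begin{enumerate}[(i)]
\item If $F\subseteq\Omega$ is closed and $\mu_S(e_S^{-1}(F))\geq c$ for large $S$, then $\eta(F)\geq c$.
\item For each $a\in A$ the function $x\mapsto x(a)$ is $\eta$-integrable, in particular finite almost everywhere, and $\int x(a)\dd\eta(x)=L(a)$.
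\item If $S=\langle g_1,\ldots,g_d\rangle$ and $x\in Z$ is finite at $g_1,\ldots,g_d$, then $x\res_S\in K^{(S)}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $D\subseteq\Omega\setminus F$ be compact. By Urysohn's lemma some continuous $f:\Omega\to[0,1]$ equals $1$ on $F$ and $0$ on $D$, and \eqref{eta} gives $1-\eta(D)\geq\int f\dd\eta\geq c$. By inner regularity, $\eta(\Omega\setminus F)\leq1-c$.

(ii) For $n\geq1$ let $f_n(x):=\max\{-n,\min\{x(a),n\}\}$, a continuous function on~$\Omega$. Where $x(a)$ is finite we have $f_n(x)^2\leq x(a)^2$ and $|f_n(x)-x(a)|\leq x(a)^2/n$. Integrating against ${e_S}_\#\mu_S$ for $S\ni a$ and using \eqref{eta}, we get
$$\int f_n^2\dd\eta\leq L(a^2)\qquad\text{and}\qquad\Big|\int f_n\dd\eta-L(a)\Big|\leq\frac{L(a^2)}{n}.$$
Let $n\to\infty$. By monotone convergence the first inequality shows that $x\mapsto x(a)$ is square integrable. By dominated convergence the second shows that its integral is $L(a)$.

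(iii) Let $F$ be the closure in $\Omega$ of $\{y\in\Omega:y\res_S\in K^{(S)}\}$. By \eqref{supports}, $F$ contains $e_R(K^{(R)})$ for every $R\in I$ with $R\supseteq S$. So $\eta(F)=1$ by (i), that is, $Z\subseteq F$. Therefore $x\res_S$ is the pointwise limit of a net $(\alpha_j)$ in $K^{(S)}$. Any $a\in S$ equals $p(g_1,\ldots,g_d)$ for some real polynomial $p$, and then
$$x(a)=\lim_j p\big(\alpha_j(g_1),\ldots,\alpha_j(g_d)\big)=p\big(x(g_1),\ldots,x(g_d)\big)\in\RR.$$
Being a real-valued pointwise limit of characters, $x\res_S$ is a character. It lies in $K^{(S)}$ because this set is closed in $X(S)$.
\end{proof}

\subsection{Back to the character spaces}\

We can return from $\Omega$ to $X(A)$ as soon as all coordinates are finite on one set of full measure.

\begin{lem}\label{radon}
Let $Y\subseteq Z\cap\RR^A$ be a Borel subset of $\Omega$ with $\eta(Y)=1$. Then $\nu(E):=\eta(E\cap Y)$, $E\in\B_{X(A)}$, is a $K$-representing Radon measure for $L$.
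\end{lem}

\begin{proof}
If $x\in Y$, then $x\res_S\in K^{(S)}$ for all $S\in I$ by Lemma~\ref{limit}-(iii). Any two elements of $A$ lie in a common $S$, so $x$ is a character and $x\in K$. Thus $Y\subseteq K$. Since $X(A)$ is a subspace of $\Omega$, the sets $E\cap Y$ are Borel in $\Omega$ and their compact subsets are compact in $X(A)$. Hence $\nu$ is a Radon measure supported in $K$, and it represents $L$ by Lemma~\ref{limit}-(ii).
\end{proof}

For a countably generated subalgebra only countably many coordinates matter, so no hypothesis is needed to return to its character space. This provides the measures to which the thickness condition refers.

\begin{lem}\label{marginals}
If $\{\mu_S:S\in I\}$ is exact, then it has a unique extension to an exact family $\{\mu_T:T\in\Lambda\}$ of Radon probability measures.
\end{lem}

\begin{proof}
Uniqueness follows from Lemma~\ref{basic}-(i). For $T=\langle g_1,g_2,\ldots\rangle\in\Lambda$, applying Lemma~\ref{limit}-(iii) to each $\langle g_1,\ldots,g_d\rangle$ gives
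$$Z_T:=\{x\in Z:x\res_T\in X(T)\}=\{x\in Z:x(g_n)\in\RR\text{ for all }n\}.$$
This is a Borel set, and $\eta(Z_T)=1$ by Lemma~\ref{limit}-(ii). Let $\eta_T$ be the pushforward of $\eta$ under the continuous map $Z_T\to X(T)$, $x\mapsto x\res_T$. The $\eta_T$ are Radon by Lemma~\ref{basic}-(i), and they form an exact family because they are marginals of one measure.

It remains to see that $\eta_S=\mu_S$ for $S\in I$. If $E\subseteq X(S)$ is compact, then $F:=\{x\in\Omega:x\res_S\in E\}$ is closed. For $R\in I$ with $R\supseteq S$, exactness gives $\mu_R(e_R^{-1}(F))=\mu_R(\pi_{S,R}^{-1}(E))=\mu_S(E)$. So $\eta_S(E)=\eta(F)\geq\mu_S(E)$ by Lemma~\ref{limit}-(i). By inner regularity $\eta_S\geq\mu_S$, and both have total mass one.
\end{proof}

\section{The compactness approach to the moment problem}\label{sec:MP}

\subsection{Main result on Problem~\ref{MP}}\

\begin{thm}[{\cite[Theorem~3.10]{IKKM22}}]\label{main}
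Let $A$ be an algebra and $L:A\to\RR$ a linear functional with $L(1)=1$. Let the closed sets $K^{(S)}\subseteq X(S)$, $S\in I$, and $K$ be as in \eqref{supports}.
\begin{enumerate}[(i)]
\item $L$ has a representing measure $\mu$ on $\Sigma_I$ supported in every $\pi_S^{-1}(K^{(S)})$, $S\in I$, if and only if the restrictions $L\res_S$ have $K^{(S)}$-representing Radon measures $\mu_S$ such that $\{\mu_S:S\in I\}$ is exact and its extension $\{\mu_T:T\in\Lambda\}$ from Lemma~\ref{marginals} is thick.
\item $L$ has a $K$-representing Radon measure $\nu$ if and only if the restrictions $L\res_S$ have $K^{(S)}$-representing Radon measures $\mu_S$ such that $\{\mu_S:S\in I\}$ fulfills Prokhorov's condition.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Suppose that such $\mu_S$ exist. Using Lemma~\ref{basic}-(ii), set
$$\mu(\pi_T^{-1}(E)):=\mu_T(E),\qquad T\in\Lambda,\ E\in\B_{X(T)}.$$
By exactness the value does not change if $T$ is enlarged and $E$ is replaced by its preimage, so we may always work with a common $T$. If $\pi_T^{-1}(E)=\pi_T^{-1}(E')$, then $\mu_T(E\triangle E')=0$ by thickness, so $\mu$ is well defined. If the sets $\pi_T^{-1}(E_n)$ are pairwise disjoint, then $\mu_T(E_m\cap E_n)=0$ for $m\neq n$ by thickness, so $\mu$ is $\sigma$-additive. Finally, ${\pi_S}_\#\mu=\mu_S$ for all $S\in I$, and every $a\in A$ lies in some $S$. Hence $\mu$ represents $L$ and is supported in every $\pi_S^{-1}(K^{(S)})$.

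Conversely, given $\mu$, put $\mu_T:={\pi_T}_\#\mu$ for $T\in\Lambda$. These measures are Radon by Lemma~\ref{basic}, they form an exact and thick family, and for $S\in I$ the measure $\mu_S$ is $K^{(S)}$-representing for $L\res_S$.

(ii) Suppose that such $\mu_S$ exist, and let $\eta$ and $Z$ be as in Section~\ref{sec:cube}. For $0<\varepsilon<1$ take $C_\varepsilon$ from Prokhorov's condition and consider the compact box
$$B_\varepsilon:=\prod_{a\in A}[-r(a),r(a)]\subseteq\RR^A,\qquad r(a):=\max_{\alpha\in C_\varepsilon}|\alpha(a)|.$$
It contains $e_S(\pi_S(C_\varepsilon))$ for every $S\in I$, since the points of this set are points of $C_\varepsilon$ with some coordinates replaced by zero. So $\eta(B_\varepsilon)\geq1-\varepsilon$ by Lemma~\ref{limit}-(i). Therefore Lemma~\ref{radon} applies to $Y:=Z\cap\bigcup_{n\geq2}B_{1/n}$ and gives $\nu$.

Conversely, given $\nu$, each $\mu_S:={\pi_S}_\#\nu$ is a $K^{(S)}$-representing Radon measure for $L\res_S$. Choose a compact set $C_\varepsilon\subseteq X(A)$ with $\nu(C_\varepsilon)\geq1-\varepsilon$. Then $\mu_S(\pi_S(C_\varepsilon))\geq\nu(C_\varepsilon)\geq1-\varepsilon$ for all $S\in I$.
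\end{proof}

\subsection{By-products of the proof}\

\begin{rem}\
\begin{enumerate}[(i)]
\item The sets $C_\varepsilon$ enter only through the bounds $r(a)$. In Theorem~\ref{main}-(ii), Prokhorov's condition may therefore be replaced by the following one, which does not mention $X(A)$: for each $\varepsilon>0$ there is $r:A\to[0,\infty)$ such that
$$\mu_S\big(\{\alpha\in X(S):|\alpha(a)|\leq r(a)\text{ for all }a\in S\}\big)\geq1-\varepsilon\quad\text{for all }S\in I.$$
Compare \cite[Proposition~1.18]{IKKM22} for exact families.
\item The marginals $\eta_S$ in the proof of Lemma~\ref{marginals} are defined even if $\{\mu_S:S\in I\}$ is not exact. By Lemma~\ref{limit} they form an exact family of $K^{(S)}$-representing measures. So the selection result \cite[Lemma~3.3-(i)]{IKKM22} is a consequence of the construction.
\end{enumerate}
\end{rem}

Lemma~\ref{radon} can also be applied directly, without checking Prokhorov's condition.

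\begin{cor}\label{generators}
In the setting of Theorem~\ref{main}, let $A=\langle G\rangle$ and suppose that $\alpha\mapsto\alpha(g)$ is bounded on $K^{(\langle g\rangle)}$ for all but countably many $g\in G$. If every $L\res_S$, $S\in I$, has a $K^{(S)}$-representing Radon measure, then $L$ has a $K$-representing Radon measure.
\end{cor}

\begin{proof}
If $|\alpha(g)|\leq r$ on $K^{(\langle g\rangle)}$, then the closed set $\{x\in\Omega:|x(g)|\leq r\}$ contains $e_S(K^{(S)})$ for all $S\ni g$, so it contains $Z$ by Lemma~\ref{limit}-(i). Only countably many generators remain. Hence $Y:=\{x\in Z:x(g)\in\RR\text{ for all }g\in G\}$ is Borel, and $\eta(Y)=1$ by Lemma~\ref{limit}-(ii). Applying Lemma~\ref{limit}-(iii) to the finite subsets of $G$ shows that $Y\subseteq\RR^A$. Now use Lemma~\ref{radon}.
\end{proof}

For countable $G$ this is the non-trivial direction of \cite[Theorem~3.6]{IKKM22}. For general $G$ it provides the passage from finitely generated subalgebras to $A$ in the Archimedean and partially Archimedean existence theorems of \cite[Section~3.4]{IKKM22}.

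\end{document}
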